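# Large solutions of the Maxwell–Dirac system cannot concentrate a single bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a regularity criterion for solutions of the Maxwell–Dirac system in three space dimensions, of arbitrary size and without symmetry. It shows that no singularity can form by concentration of a single bubble, whatever the rate of concentration and however the bubble moves below the speed of light. Only an upper bound on the charge density is assumed. The main ingredients are a scale invariant $\varepsilon$-regularity theorem and a Liouville theorem for time dependent solutions of the massless system.

## 1. Introduction

This paper concerns the possible singularities of large solutions of the Maxwell–Dirac system (M-D) in three space dimensions. The system is critical with respect to the conserved charge, and D'Ancona, Foschi and Selberg [5] proved that it is locally well-posed just above the critical regularity. Its energy has no sign, so nothing obvious prevents their solutions from breaking down. We show that this cannot happen in the way that is usual for critical equations, namely by concentration of one bubble at a shrinking scale $\lambda(t)$.

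One might expect the opposite. The Coulomb self-interaction attracts states of negative energy, and the corresponding scalar and kinetic models do blow up: see [10] for the boson star equation and [19] for the relativistic Vlasov–Poisson system. Critical wave maps and Yang–Mills fields concentrate bubbles faster than the self-similar rate [18, 23]. Two features set M-D apart. The massless Dirac operator has no spectral gap, so an oscillating bubble must radiate. And the current is causal, which forces every bubble to oscillate.

Our methods differ from those of [5], where null structure is measured by angles between frequencies. Here it appears in physical space: we derive a Kirchhoff formula in which each nonlinear term is controlled by the flux of charge through light cones.

We use the conventions of [5]. The metric is $\operatorname{diag}(-1,1,1,1)$ and $\square=\partial^\mu\partial_\mu$. The Dirac matrices are $\alpha^0=I$, $\alpha^j$ and $\beta$. For a $\mathbb C^4$-valued spinor $\psi$ and a real potential $A$, put
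$$\nabla_\mu=\partial_\mu-iA_\mu,\qquad F=dA,\qquad J^\mu=\langle\alpha^\mu\psi,\psi\rangle=(\rho,\mathbf J).$$
Then $\rho=|\psi|^2\ge|\mathbf J|$. The system with mass $m\ge0$ is
$$\alpha^\mu\nabla_\mu\psi+im\beta\psi=0,\qquad \partial^\mu F_{\mu\nu}=-J_\nu. \tag{1.1}$$
In Lorenz gauge the second equation reads $\square A_\mu=-J_\mu$. The system is invariant under
$$\psi\to\ell^{3/2}\psi(\ell t,\ell x),\qquad A\to\ell A(\ell t,\ell x),\qquad m\to\ell m. \tag{1.2}$$

Consider a smooth solution on $[-1,0)\times\mathbb R^3$. After a translation and a rescaling, any first singularity can be placed at the origin. We call the origin *regular* if $\psi$, $F$ and all their covariant derivatives are bounded near it. Let
$$K=\{-1\le t<0,\ |x|\le2|t|\},$$
and let $B_t$ be the section of $K$ at time $t$. The charge $q(t)=\int_{B_t}\rho\,dx$ decreases to a limit $q_*$ as $t\to0$.

A *trajectory* is a curve $z:\mathbb R\to\mathbb R^3$ with Lipschitz constant at most $v<1$. We write $d=|x-z(t)|$.

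**Theorem 1.1.** *Let $(\psi,A)$ be a smooth solution of (1.1) on $[-1,0)\times\mathbb R^3$. Let $z$ be a trajectory with $z(0)=0$, and let $\lambda:[-1,0)\to(0,\infty)$ be nonincreasing. Suppose that*
$$|\psi|\le M\frac{\lambda^{a-3/2}}{(\lambda+d)^{a}}+\frac{M}{(\lambda+d)^{b}}\qquad\text{in }K, \tag{1.3}$$
*where $M$ is arbitrary and $0\le b<3/2$. Suppose also that either $a>2$, or $a>3/2$ and $\dot z(t)$ has a limit as $t\uparrow0$. Then the origin is regular.*

The first term in (1.3) is a bubble of size $\lambda(t)$ centred at $z(t)$. The second allows a remainder which may itself become singular. Nothing is assumed about the electromagnetic field, about derivatives of $\psi$, or about convergence to a profile. The choice $\lambda=|t|$ gives the self-similar bound $|\psi|\lesssim|t|^{-3/2}$, but $\lambda$ may tend to zero arbitrarily fast.

The proof rests on two further results. The first holds under a scale invariant hypothesis, which permits any number of scales and any time dependence.

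**Theorem 1.2.** *For every $M$ and $v<1$ there is $\varepsilon>0$ with the following property. If a smooth solution on $[-1,0)\times\mathbb R^3$ satisfies $|\psi|\le Md^{-3/2}$ in $K$ for a trajectory with $z(0)=0$, and if $q_*<\varepsilon$, then the origin is regular.*

The second says that the massless system has no bound states, stationary or not. The retarded potential of a function $f$ is
$$\mathcal Gf(t,x)=\int\frac{f(t-|\xi|,x+\xi)}{4\pi|\xi|}\,d\xi .$$

**Theorem 1.3.** *Let $\psi\in C(\mathbb R;L^2)$ solve the Dirac equation in (1.1) with $m=0$ and $A^\mu=\mathcal GJ^\mu$. Suppose that $|\psi|\le M\langle d\rangle^{-a}$ for some trajectory $z$, where either $a>2$, or $a>3/2$ and $z$ is linear. Then $\psi=0$.*

This is not a linear phenomenon, since Dirac operators with decaying potentials can have zero modes with power tails [20]. It also fails for $m>0$, where solitary waves exist [8].

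We turn to earlier work. The local theory before [5] is in [4, 21]. Global solutions for small, localized data are constructed in [9, 12, 13]. Global well-posedness holds in the charge class in two dimensions [6], and for small critical data in dimensions four and higher [11]. Radford [22] excluded embedded eigenvalues for stationary solutions. We know of no published result restricting the singularities of large solutions in three dimensions.

Several ideas below are borrowed.

- The division into a self-similar and a bubbling regime, followed by a rigidity theorem, follows Struwe [24] and Kenig and Merle [15].
- Kirchhoff formulas in radial gauge go back to Eardley and Moncrief [7]; see also [16]. Our treatment of the spin term is modelled on the light cone expansion in [3].
- Alexakis and Schlue [2] showed by unique continuation from infinity that smooth non-radiating vacuum space-times are stationary near infinity.
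- Section 6 adapts the functional of Kato [14] and convex weights of the kind used in [17].

Theorem 1.1 is a conditional result, and we do not prove global regularity. We do not exclude several interacting bubbles, a bubble which repeatedly expands and contracts by unbounded factors, or speeds tending to that of light. Nor do we address the question of well-posedness in a scale invariant space raised in [5].

## 2. Notation

### 2.1. Constants and derivatives

Constants implicit in $\lesssim$ may depend on fixed parameters such as $M,a,b,v$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbols $\nabla^k\psi$ and $\partial^kF$ stand for all space-time derivatives of order $k$. The spatial gradient is $\partial_x$. In Hamiltonian form the massless equation is
$$i\partial_t\psi=(H_0+V)\psi,\qquad H_0=-i\alpha\cdot\partial_x,\qquad V=-A_\mu\alpha^\mu .$$

### 2.2. Clifford multiplication

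Put $\gamma^\mu=i\beta\alpha^\mu$, so that $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}$. Write $[y]=y_\mu\gamma^\mu$ and $[F]=\frac12F_{\mu\nu}\gamma^\mu\gamma^\nu$. Then (1.1) gives
$$[\nabla]\psi=m\psi,\qquad \nabla^\mu\nabla_\mu\psi=(m^2+i[F])\psi, \tag{2.1}$$
$$\gamma^\mu\partial_\mu[F]=-[J],\qquad \partial_\mu[F]\gamma^\mu=[J]. \tag{2.2}$$

### 2.3. Flux

For $\theta\in\mathbb S^2$ let $n=(-1,\theta)$ and $j=J\cdot n=\rho+\theta\cdot\mathbf J$. Then $0\le j\le2\rho$. Since $|\mathbf J+\rho\theta|^2\le2\rho j$ and $[n]^2=0$,
$$|[J][n]|\lesssim(\rho j)^{1/2}. \tag{2.3}$$
Conservation of charge gives, for $R\ge1$,
$$\frac d{dt}\int_{|x|\le R|t|}\rho\,dx=-\int_{|x|=R|t|}\big((R-1)\rho+j\big)\,dS,\qquad\theta=x/|x|. \tag{2.4}$$
In the same way, the integral of $j\,d\xi$ over the part $t\ge t_0$ of a backward light cone with vertex in $K$ is at most $q(t_0)$.

### 2.4. Retarded potentials

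Let $G$ be the measure $d\xi/(4\pi|\xi|)$ on the cone $y=(-|\xi|,\xi)$. Then $u(0)=-\int G\,\square u$ whenever $u$ vanishes in the distant past. By Lorentz invariance and homogeneity,
$$y_\mu\partial_\nu G=y_\nu\partial_\mu G,\qquad y\cdot\partial G=-2G. \tag{2.5}$$
The map $\xi\mapsto x+\xi-z(t-|\xi|)$ is a translation plus a contraction. So on the backward cone from $(t,x)$,
$$d\sim|\xi-\xi_0|\quad\text{for some }\xi_0\text{ with }|\xi_0|\sim d(t,x). \tag{2.6}$$

**Lemma 2.1.** *If $|f|\le\langle d\rangle^{-3}$, then $|\mathcal Gf|\lesssim1$ and $\|\partial\mathcal Gf(t)\|_{L^2(d\le R)}\lesssim R$ for $R\ge1$. For fixed $R$, the contribution of times before $t-L$ to both quantities on $\{d\le R\}$ tends to zero as $L\to\infty$, uniformly in $f$ and $z$.*

*Proof.* The statements about $\mathcal Gf$ follow from (2.6). For the derivative, take $t=0$ and $z(0)=0$. By Huygens' principle we may restrict $f$ to the set $\big||x|+t'\big|\le2R$. Its $L^2$ norm at time $t'$ is then $O(1)$, and it is $O(R^{1/2}|t'|^{-2})$ for $|t'|\gg R$. Now apply the energy inequality. ∎

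## 3. Main reductions

The following is proved in Section 4.

**Proposition 3.1.** *If $|\psi|\le M|t|^{-3/2}$ in $K$, then $q_*=0$. If $\psi$ is bounded in $K$, then the origin is regular.*

To take limits without bounds on derivatives, we use the fact that high frequency waves cannot stay near a trajectory.

**Lemma 3.2.** *Let $\psi_k$ solve Dirac equations with masses $m_k\to0$ and real potentials $A_k$, on open sets exhausting $\mathbb R^{1+3}$. Assume that $A_k\to A$ in $L^2_{\rm loc}$, with uniform local bounds in $L^\infty$. Assume also that $|\psi_k|\le M\langle d\rangle^{-a}+o(1)$ locally uniformly, with $a>3/2$. Then a subsequence converges in $C(\mathbb R;L^2_{\rm loc})$ to a solution of the massless Dirac equation with potential $A$.*

*Proof.* By the equation, we may assume that $\psi_k(t)\rightharpoonup\psi(t)$ in $L^2_{\rm loc}$ for every $t$, and that $\psi$ solves the limit equation. Put $w_k=\psi_k-\psi$. Fix $t$, $R$ and $L\gg R$.

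Choose a smooth real potential $A'$ within $\eta$ of $A$ in $L^2$ of the backward cone of height $L$ over $\{|x|\le R\}$. Let $S$ be its unitary propagator from time $t-L$ to time $t$. Duhamel's formula gives
$$\|w_k(t)-Sw_k(t-L)\|_{L^2(|x|\le R)}\le C_{R,L}\,\eta+o(1).$$
The kernel of $S$ is smooth off the light cone. Hence $1_{|x|\le R}\,S\,1_{|x|\le L-2R}$ is compact. Letting $k\to\infty$ and then $\eta\to0$, we obtain
$$\limsup_k\|w_k(t)\|_{L^2(|x|\le R)}\le2M\|\langle d(t-L,\cdot)\rangle^{-a}\|_{L^2(|x|\ge L-2R)}.$$
The right side tends to zero as $L\to\infty$, since $v<1$ and $a>3/2$. The local $L^2$ inequality for $w_k$ makes the convergence locally uniform in $t$. ∎

*Proof of Theorem 1.1, given Theorems 1.2 and 1.3.* By (1.3) we have $|\psi|\lesssim(\lambda+d)^{-3/2}$ in $K$. So by Theorem 1.2 it suffices to show that $q_*=0$.

Consider the intervals $I_k=\{t:2^{-k-1}<\lambda(t)\le2^{-k}\}$. If $2^k|I_k|$ is bounded, then $|t|\lesssim\lambda(t)$, and Proposition 3.1 applies.

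Otherwise $2^k|I_k|\to\infty$ along a subsequence. Let $t_k$ be the midpoint of $I_k$. Rescale by $\ell=2^{-k}$ about $(t_k,z(t_k))$. Any compact set eventually lies in the rescaled copy of $K\cap\{t\in I_k\}$.

Along a further subsequence the rescaled trajectories converge to a trajectory, which is linear if $\dot z$ has a limit. The rescaled spinors satisfy $|\psi_k|\lesssim\langle d\rangle^{-a}+o(1)$ locally uniformly. Since $\lambda$ is monotone, they also satisfy $|\psi_k|\lesssim\langle d\rangle^{-3/2}$ at all earlier times.

We may work in Lorenz gauge. Then $A$ is a smooth free wave plus the retarded potential of $1_{t>-1}J$, and after rescaling the free wave is $O(2^{-k})$. By Lemma 2.1, $A_k$ is bounded in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$. Lemmas 3.2 and 2.1 now produce a limit which satisfies the hypotheses of Theorem 1.3. The limit therefore vanishes.

Finally, (1.3) gives, for every $R$,
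$$q(t_k)\le\int_{d\le R2^{-k}}\rho(t_k)\,dx+CR^{3-2a}+C|t_k|^{3-2b}.$$
Letting $k\to\infty$ and then $R\to\infty$, we get $q_*=0$. ∎

## 4. The self-similar regime

Here we prove Proposition 3.1. Assume that $|\psi|\le M|t|^{-3/2}$ in $K$. Constants in this section may depend on the solution.

### 4.1. Higher derivatives

Differentiate the first equations in (2.1) and (2.2). With norms in $L^2(B_t)$, the $L^2$ inequality for the Dirac operator gives
$$\frac d{dt}\|\nabla^k\psi\|\lesssim\sum_{i+l=k-1}\big\||\partial^iF||\nabla^l\psi|\big\|,\qquad \frac d{dt}\|\partial^kF\|\lesssim\sum_{i+l=k}\big\||\nabla^i\psi||\nabla^l\psi|\big\|. \tag{4.1}$$
The Sobolev inequalities hold with $\nabla$ in place of $\partial$, since $|\partial|u||\le|\nabla u|$.

Let $a_k(t)$ and $f_k(t)$ be the suprema up to time $t$ of $|t|^k\|\nabla^k\psi\|$ and $|t|^{k+1/2}\|\partial^kF\|$. The bound on $\psi$ shows in turn that $a_0,f_0,a_1,f_1$ are bounded. Estimating $F\nabla\psi$ in $L^6\times L^3$ gives $a_2\lesssim1+a_2^{1/2}$, so $a_2$ is bounded.

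We then treat $f_2,a_3,f_3,\dots$ in this order. Each product in (4.1) is estimated in $L^2\times L^\infty$ or $L^4\times L^4$ by norms already bounded. Thus
$$|\nabla^k\psi|\le C_k|t|^{-3/2-k},\qquad|\partial^kF|\le C_k|t|^{-2-k}\qquad\text{in }K. \tag{4.2}$$

### 4.2. Blow-up limits

Rescale about the origin by a sequence $\ell\to0$, and use the radial gauge centred at $(-1,0)$. By (4.2), a subsequence converges smoothly on compact subsets of $\{t<0,\ |x|\le2|t|\}$. The limit $(\Psi,F)$ is a massless solution which satisfies (4.2) and has charge $q_*$ at every time.

By (2.4), the charge in $|x|\le R|t|$ is monotone for each $R\in(1,2]$, so it is constant for the limit. Applying (2.4) to the limit shows that $\Psi=0$ for $|x|>|t|$. By (4.2) and Taylor's formula, for every $N$,
$$|\nabla^k\Psi|\le C_{k,N}|t|^{-3/2-k}(h/|t|)^N\quad\text{for }|x|<|t|,\qquad h=(t^2-|x|^2)^{1/2}. \tag{4.3}$$

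### 4.3. Unique continuation from the cone

Inside the light cone put $l=x^3-t$, and use the coordinates
$$s=-\log h,\qquad y=\log(l/h),\qquad\eta=(x^1,x^2)/l.$$
They range over $\mathbb R^4$. The metric is $h^2(-ds^2+dy^2+e^{2y}d\eta^2)$, and $|t|/h=\cosh y+\frac12e^y|\eta|^2$. A direct computation gives
$$h^2l\,\nabla^\mu\nabla_\mu\Psi=L(l\Psi),\qquad L=-\nabla_s^2+\nabla_y^2+e^{-2y}\nabla_\eta^2.$$
The vectors $\partial_s,\partial_y,e^{-y}\partial_\eta$ have Euclidean length $O(|t|)$. So the components of $F$ in this frame are bounded, and (2.1) gives $|L(l\Psi)|\lesssim|l\Psi|$.

Let $w=e^{\tau y}(\cosh s)^{-1}l\Psi$, with $\tau$ large. By (4.3), $w$ and its derivatives in this frame lie in $L^2(ds\,dy\,d\eta)$. Write
$$L_\tau=e^{\tau y}Le^{-\tau y}=S-2\tau\nabla_y,\qquad S=L+\tau^2.$$
Integrating the cross term by parts, we find
$$\|L_\tau w\|^2\ge\|Sw\|^2+4\tau^2\|\nabla_yw\|^2+4\tau\|e^{-y}\nabla_\eta w\|^2-C\tau\|w\|\big(\|\nabla_sw\|+\|e^{-y}\nabla_\eta w\|\big).$$
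The last term comes from the curvature. We also have
$$\|\nabla_sw\|^2+\tau^2\|w\|^2=\operatorname{Re}\langle Sw,w\rangle+\|\nabla_yw\|^2+\|e^{-y}\nabla_\eta w\|^2 .$$
Together these give
$$\tau\big(\|\nabla_sw\|^2+\tau^2\|w\|^2\big)\lesssim\|L_\tau w\|^2.$$
But $|L_\tau w|\lesssim|w|+|\nabla_sw|$, with a constant independent of $\tau$. Hence $w=0$, and $q_*=0$.

### 4.4. Bounded solutions

Suppose that $\psi$ is bounded in $K$. By (4.1), $\|F\|_{L^2(B_t)}$ is bounded too, so every blow-up limit vanishes. After rescaling we may therefore assume that
$$Z=\sum_{k\le2}\big(\|\nabla^k\psi\|+\|\partial^kF\|\big)$$
is small on the ball $|x|\le2$ at $t=-1$.

On the balls $|x|\le1+|t|$, the inequalities (4.1) give $Z'\lesssim Z^2$. Thus $Z$ stays bounded up to $t=0$. The induction in Section 4.1 then bounds all derivatives on these balls. This proves Proposition 3.1. ∎

## 5. A Kirchhoff formula, and proof of Theorem 1.2

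### 5.1. Integrals along null lines

**Lemma 5.1.** *Let $U$ be a smooth matrix function vanishing for $t$ near $-1$, and put $S=\partial_\mu U\gamma^\mu$. Fix $n=(-1,\theta)$ and define*
$$Y(X)=-\int G(y)\,S(X+y)\,\frac{[y][n]}{y\cdot n}.$$
*Then $n\cdot\partial Y=U[n]$.*

*Proof.* The last factor is $O(1/\angle(\xi,\theta))$, so the integral converges. Since $\square U=\partial_\mu S\gamma^\mu$, we have $U(X)=\int S(X+y)\,\partial_\mu G\,\gamma^\mu$.

Let $\chi$ be a smooth function of $y\cdot n$ vanishing near zero. Both $\chi$ and $[y][n]$ are constant in the direction $n$. By (2.5) and $[n]^2=0$,
$$n\cdot\partial\Big(\chi G\frac{[y][n]}{y\cdot n}\Big)=\chi\,\partial_\mu G\,\gamma^\mu[n]=\partial_\mu(\chi G)\gamma^\mu[n].$$
Let $\chi\to1$. ∎

### 5.2. The formula

Fix a point $P$ and use coordinates $y$ centred at $P$. We work in the radial gauge $A_\nu(y)=\int_0^1sy^\mu F_{\mu\nu}(sy)\,ds$, in which $\partial^\nu A_\nu=\int_0^1s^2\,y\cdot J(sy)\,ds$. Put
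$$\mathcal F(y)=\int_0^1[F](sy)\,ds,\qquad\mathcal J(y)=\int_0^1s[J](sy)\,ds.$$

**Lemma 5.2.** *If $u$ is a smooth spinor vanishing for $t$ near $-1$, then*
$$u(P)=-\int G\,\big(\nabla^\mu\nabla_\mu u-i(\partial^\mu A_\mu)u+A^\mu A_\mu u\big), \tag{5.1}$$
$$2\int G\,[F]u=\int G\,\Big(\mathcal J[y]u-\mathcal F[y]\big([\nabla]u+i[A]u\big)\Big). \tag{5.2}$$

*Proof.* By (2.5) we have $A\cdot\partial G=0$. Hence $\int G\,A\cdot\partial u=-\int G\,(\partial^\mu A_\mu)u$. Expanding $\square u$ in covariant derivatives gives (5.1).

Next, (2.5) gives $\partial_\mu G\,[y]\gamma^\mu=-2G$, and (2.2) gives
$$\partial_\mu\mathcal F\,[y]\gamma^\mu=2y\cdot\partial\mathcal F-\mathcal J[y].$$
Also $\gamma_\mu\gamma^\mu=4$ and $(1+y\cdot\partial)\mathcal F=[F]$. Therefore
$$\partial_\mu\big(G\mathcal F[y]\big)\gamma^\mu=G\big(2[F]-\mathcal J[y]\big).$$
Apply this to $u$ and integrate by parts to get (5.2). ∎

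### 5.3. Proof of Theorem 1.2

Choose $t_0<t_1<t_2<0$ with $q(t_0)<\varepsilon$. Implicit constants now depend only on $M$ and $v$. We write $C_0$ for constants which may also depend on the solution and on $t_0,t_1,t_2$.

By Proposition 3.1 it suffices to show that $\psi$ is bounded in $K$. If it is not, there are points $P\in K$ later than $t_2$ at which $|\psi|$ attains its maximum over $K$ up to that time. We write this maximum as $\lambda^{-3/2}$, and we can take $\lambda$ arbitrarily small.

In the past of $P$ we then have $|\psi|\lesssim(\lambda+d)^{-3/2}$, and $d(P)\lesssim\lambda$. Since $v<1$,
$$\lambda+d\gtrsim\lambda+r\qquad\text{at }P+rn,\quad r\ge0. \tag{5.3}$$

Apply Lemma 5.1 to $U=\chi_1(t)[F]$, where $\chi_1$ rises from $0$ to $1$ on $[t_0,t_1]$. By (2.2), $S$ is $\chi_1[J]$ plus a term bounded by $C_0$.

For $y=|\xi|n'$ we have $[n'][n]=[n'][n-n']$ and $|y\cdot n|\sim|\xi||n-n'|^2$. Let $H=\mathbb R_+\theta$. Using (2.3) and then Hölder's inequality,
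$$|Y(P+rn)|\lesssim\int\frac{(\rho j)^{1/2}}{\operatorname{dist}(\xi,H)}\,d\xi+C_0\lesssim\varepsilon^{1/3}\Big(\int\frac{\rho\,d\xi}{\operatorname{dist}(\xi,H)^{3/2}}\Big)^{2/3}+C_0 .$$
These integrals are over the part $t\ge t_0$ of the backward cone from $P+rn$.

By (2.6), $\rho\lesssim(\lambda+|\xi-\xi_0|)^{-3}$ on this cone. By (5.3), $\lambda+\operatorname{dist}(\xi_0,H)\gtrsim\lambda+r$. Summing over dyadic shells about $\xi_0$, we bound the last integral by $(\lambda+r)^{-3/2}\log(2+r/\lambda)$. Hence
$$|Y(P+rn)|\lesssim\varepsilon^{1/3}\lambda^{-1/4}(\lambda+r)^{-3/4}+C_0. \tag{5.4}$$

At $y=rn$, and for times after $t_1$, Lemma 5.1 gives
$$\mathcal F[y]=Y(P+rn)-Y(P),$$
$$\int_0^1s[F](sy)[y]\,ds=Y(P+rn)-\frac1r\int_0^rY(P+r'n)\,dr'.$$
The vector part of the last matrix is $-[A]$. So $|A|$ obeys the bound (5.4), and $|\mathcal F[y]|\lesssim\varepsilon^{1/3}\lambda^{-1}+C_0$. By (2.3),
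$$|\partial^\mu A_\mu|+|\mathcal J[y]|\lesssim\frac1r\int_0^rr'(\rho j)^{1/2}\,dr'.$$

Now apply Lemma 5.2 to $u=\chi_2(t)\psi$, where $\chi_2$ rises from $0$ to $1$ on $[t_1,t_2]$, and use (2.1). Note that $G=r\,dr\,d\theta/4\pi$, and that $|\psi|\lesssim(\lambda+r)^{-3/2}$ on its support. There are three kinds of terms.

The terms containing $m$ or derivatives of $\chi_2$ contribute at most $C_0\lambda^{-1}$.

The terms quadratic in the field contribute
$$\int G\,|A|\big(|A|+|\mathcal F[y]|\big)|u|\lesssim\varepsilon^{2/3}\lambda^{-5/4}\int_0^\infty\frac{r\,dr}{(\lambda+r)^{9/4}}+C_0\lambda^{-1}\lesssim\varepsilon^{2/3}\lambda^{-3/2}+C_0\lambda^{-1}.$$

The terms containing $J$ contribute, by the Cauchy–Schwarz inequality, at most a constant times
$$\int_0^\infty\frac{dr}{(\lambda+r)^{3/2}}\Big(\iint j\,r'^2dr'd\theta\Big)^{1/2}\Big(\iint\rho\,dr'd\theta\Big)^{1/2}\lesssim\varepsilon^{1/2}\lambda^{-3/2}.$$

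Altogether $\lambda^{-3/2}\lesssim\varepsilon^{1/2}\lambda^{-3/2}+C_0\lambda^{-1}$. This is impossible if $\varepsilon$ is small and $\lambda\to0$. ∎

## 6. Weighted estimates for the Dirac–Coulomb operator

Write $r=|x|=e^s$. Fix a smooth nondecreasing function $\zeta(s)$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. For real $\omega$ and $Z$, consider
$$(\omega-H_0-Z\zeta/r)u=f\qquad\text{on }\mathbb R^3\setminus\{0\}. \tag{6.1}$$
In polar coordinates, $\varphi=ru$ satisfies
$$\varphi'=\mathcal M\varphi+g,\qquad\mathcal M=\mathcal K+E\,\mathbb J,\qquad E=\omega r-Z\zeta,\qquad|g|=r^2|f|. \tag{6.2}$$
Here the prime is $d/ds$, and $\mathbb J=i\alpha\cdot x/r$ is skew-adjoint with $\mathbb J^2=-1$. The spin-orbit operator $\mathcal K$ on $L^2(\mathbb S^2;\mathbb C^4)$ is self-adjoint and anticommutes with $\mathbb J$. Its eigenvalues are $\pm\kappa$ for $\kappa=1,2,\dots$, each of finite multiplicity.

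By orthogonality it is enough to work on one eigenspace of $|\mathcal K|$, provided the constants are uniform in $\kappa$. On such a space $\mathcal M^2=\kappa^2-E^2$. It is essential that the constants below do not depend on $\omega$.

**Lemma 6.1.** *Let $\omega\ne0$ and $p>1/2$, where $p^2+Z^2$ is not the square of an integer. If $u\in L^2(\mathbb R^3)$ solves (6.1), then*
$$\|e^{ps}\varphi\|_{L^2(s\ge2)}\le C_{p,Z}\big(\|e^{ps}g\|_{L^2(s\ge1)}+\|\varphi\|_{L^2(1\le s\le2)}\big).$$

*Proof.* After a cut-off we may assume that $\varphi=0$ for $s\le1$, and that $E=\omega e^s-Z$ on all of $\mathbb R$. We must then show $\|e^{ps}\varphi\|\lesssim\|e^{ps}g\|$. By a translation in $s$, we may take $\omega=\pm1$.

Put $w=e^{ps}\varphi$ and
$$N=|w|^2,\qquad N_1=\langle\mathcal Kw,w\rangle,\qquad N_2=\langle\mathbb J\mathcal Kw,w\rangle,\qquad X=N-N_2/E.$$
Then $|N_1|,|N_2|\le\kappa N$. Omitting the terms which contain $g$,
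$$N_1'=2pN_1+2\kappa^2N-2EN_2,\qquad X'=2pN-\Big(2p-\frac{E'}E\Big)\frac{N_2}E. \tag{6.3}$$

For fixed $\kappa$ and large $s$, use the second identity with $p=0$. Since $u\in L^2$, $\varphi$ tends to zero along a sequence. Integrating from infinity gives $|\varphi(s)|\le C_\kappa\int_s^\infty|g|$. So $w\in L^2$ and $w(s)\to0$ as $s\to\infty$.

*Large $\kappa$.* Choose $\eta=\eta(p)$ small. Since $2p>1$ and $E'/E=1+Z/E$, (6.3) gives
$$X'\ge\tfrac12N\ \text{ if }|E|\ge(1-4\eta)\kappa,\qquad(N_1/\kappa)'\ge\eta\kappa N\ \text{ if }|E|\le(1-\eta)\kappa.$$
Let $\chi_1,\chi_2$ be cut-offs in the variable $|E|/\kappa$. We take $\chi_1$ to rise from $0$ to $1$ on $[1-4\eta,1-3\eta]$, and $\chi_2$ to fall from $1$ to $0$ on $[1-2\eta,1-\eta]$. Set
$$\mathcal L=\chi_1X+c\chi_2N_1/\kappa.$$
For small $c$, the term containing $\chi_2'$ is absorbed by $\frac12N$. For $\kappa\ge\kappa_0(p,Z)$, the term containing $\chi_1'$ is absorbed by $c\eta\kappa N$. Restoring $g$, we have $\mathcal L'\ge\frac14N-C|w||e^{ps}g|$. Integration gives the estimate.

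*The finitely many remaining $\kappa$.* Take $s_1$ large. For $s\ge s_1$ we have $X\sim N$ and $X'\ge pN$, up to the source term. This bounds $w$ in $L^2(s\ge s_1)$ and at $s_1$. Gronwall's inequality extends the bounds to $[-s_1,s_1]$.

As $s\to-\infty$, the matrix $p+\mathcal M$ converges to a matrix with eigenvalues $p\pm(\kappa^2-Z^2)^{1/2}$. None of these is purely imaginary. So there is a constant Hermitian form in $w$ whose derivative is at least $N$ for $s\le-s_1$, up to the source term. Integrating it finishes the proof. ∎

**Lemma 6.2.** *Fix $Z$ and $0<\delta<1$, and let $\tau$ be large. Let $p=\phi'$ satisfy $\tau\le p\le3\tau$ and $p'\sim\tau e^{-\delta|s|}$. If $\varphi$ solves (6.2) and $e^\phi\varphi\in L^2$, then*
$$\tau\int e^{-\delta|s|}|e^\phi\varphi|^2\,ds\le C_{Z,\delta}\int|e^\phi g|^2\,ds.$$

*Proof.* Put $w=e^\phi\varphi$ and $y=(p+\mathcal M)w$, and write $g$ for $e^\phi g$. Let
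$$D=p^2+E^2-\kappa^2,\qquad D_0=p^2+\omega^2r^2+Z^2\zeta^2-\kappa^2,\qquad\Lambda^2=\tau^2+\omega^2r^2+\kappa^2.$$
Then $(p-\mathcal M)y=Dw$, and
$$w'=y+g,\qquad y'=2py-Dw+(p'+E'\mathbb J)w+(p+\mathcal M)g.$$
Since $|D-D_0|\lesssim|\omega r|$, we have $|D_0w|\lesssim\Lambda|y|+|\omega r||w|$. Define
$$\mathcal L=|y|^2+D_0|w|^2,\qquad\mathcal Q=\tau|y|^2+(\tau p'+\omega^2r^2)|w|^2.$$
Using $D_0'\ge2pp'+2\omega^2r^2$ and $|\zeta'|\lesssim p'\lesssim\tau$, we find
$$\mathcal L'\ge2\mathcal Q-C(|\omega r|+p')|y||w|-C\big(\Lambda|y|+|\omega r||w|\big)|g|\ge\mathcal Q-C\tau^{-1}\Lambda^2|g|^2.$$
Moreover,
$$\frac{\omega^2r^2}{\Lambda^2}|\mathcal L|\lesssim|y|^2+|\omega r||y||w|+\frac{\omega^2r^2}\tau|w|^2\lesssim\tau^{-1/2}\mathcal Q.$$
Therefore
$$\Big(\frac{\mathcal L}{\Lambda^2}\Big)'\ge\frac{\mathcal Q}{2\Lambda^2}-\frac C\tau|g|^2.$$
There are no boundary terms on integration, since $|\mathcal L|/\Lambda^2\lesssim|w|^2$ is integrable. So $\int\tau\mathcal Q/\Lambda^2\lesssim\int|g|^2$.

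Finally, $\kappa|w|\le|y|+(p+|E|)|w|$. This implies $p'\Lambda^2|w|^2\lesssim\tau\mathcal Q$, which proves the lemma. ∎

## 7. Proof of the Liouville theorem, Part I: radiation

Suppose that Theorem 1.3 fails, for a solution with charge $Q>0$. Let $\Omega$ be the set of all pairs $(\psi,z)$ which solve the same equation, with the same $M,a,v,Q$ and with $z(0)=0$.

By Lemmas 2.1 and 3.2, $\Omega$ is compact for locally uniform convergence in time. Translation by $(t,z(t))$ defines a continuous flow on $\Omega$. By the Krylov–Bogolyubov theorem, every nonempty closed invariant subset carries an ergodic invariant probability measure. Fix such a measure, and write $\mathbb E$ for the expectation.

Define the integral over a null plane by
$$\mathcal Rf(u,\theta)=\int f(u+x\cdot\theta,x)\,dx.$$
The subscript $\perp$ denotes the part of a vector orthogonal to $\theta$.

**Lemma 7.1.** *Almost surely, $\mathcal R\mathbf J_\perp(u,\theta)$ is independent of $u$ for almost every $\theta$.*

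*Proof.* The Dirac equation gives
$$\frac d{dt}\langle\psi(t+h),\psi(t)\rangle_{L^2}=-i\big\langle(V(t+h)-V(t))\psi(t+h),\psi(t)\big\rangle_{L^2}.$$
The left side has expectation zero, by stationarity.

Let $\chi_T=\chi(t/T)$, where $\chi\in C_c^\infty$ equals $1$ on $[-2,2]$. Multiply the identity by $\chi_T^2/h$, integrate, and let $h\to0$. Lemma 2.1 and $a>3/2$ justify the limit. We obtain
$$\mathbb E\iint\chi_T^2J^\mu\partial_tA_\mu\,dx\,dt=0. \tag{7.1}$$

Put $f^\mu=\chi_TJ^\mu=(f^0,\mathbf f)$. We have $|\chi_T(t)-\chi_T(t')|\lesssim\min(1,|t-t'|/T)$. So by Lemma 2.1, replacing $\chi_T\partial_tA_\mu$ by $\partial_t\mathcal Gf_\mu$ in (7.1) makes an error $o(T)$.

For each component, the classical formula for the radiated energy is
$$\iint f^\mu\,\partial_t\mathcal Gf^\mu\,dx\,dt=\frac1{16\pi^2}\|\partial_u\mathcal Rf^\mu\|^2_{L^2(du\,d\theta)}\qquad\text{(no summation)}.$$
This is $O(T)$ by Lemma 2.1. Conservation of charge gives
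$$\partial_u\mathcal R(f^0-\theta\cdot\mathbf f)=\mathcal R(\chi_T'\rho),$$
and this function has $L^2$ norm $O(T^{-1/2})$. So the time and longitudinal components cancel in (7.1) up to $O(1)$, and
$$\mathbb E\,\|\partial_u\mathcal R\mathbf f_\perp\|^2_{L^2(du\,d\theta)}=o(T). \tag{7.2}$$

For fixed $h$, define a function on $\Omega$ by
$$\Phi_h=\int_{\mathbb S^2}\int_0^1|\mathcal R\mathbf J_\perp(u+h,\theta)-\mathcal R\mathbf J_\perp(u,\theta)|^2\,du\,d\theta.$$
The flow shifts $u$ by $t-\theta\cdot z(t)$, which is a bi-Lipschitz function of $t$. On the range of $u$ corresponding to $|t|\le T$, we have $\mathcal R\mathbf f=\mathcal R\mathbf J+o(1)$. Averaging $\Phi_h$ along the flow and using (7.2), we get $T\,\mathbb E\Phi_h=o(T)$. Thus $\Phi_h=0$ almost surely for every $h$, and the lemma follows. ∎

**Lemma 7.2.** *If $a>2$, then almost surely $z(t)=wt+O(1)$ for some $w$ with $|w|\le v$.*

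*Proof.* By the ergodic theorem, $z(t)/t$ converges to some $w$. Conservation of charge gives
$$\mathcal R(\rho-\theta\cdot\mathbf J)=Q,\qquad\partial_u\mathcal R\big(x_\perp(\rho-\theta\cdot\mathbf J)\big)=\mathcal R\mathbf J_\perp.$$
Since $a>2$, the first moment on the left equals $Qz(t)_\perp+O(1)$, where $u=t-\theta\cdot z(t)$. By Lemma 7.1, for almost every $\theta$ there is a vector $c_\theta$ with
$$z(t)_\perp=c_\theta\,(t-\theta\cdot z(t))+O(1).$$
So $(t,z(t))$ stays within bounded distance of a two-dimensional plane. This plane contains $(1,\theta)$ and $(1,w)$, and is therefore spanned by them. Two generic such planes meet only in the line $\mathbb R(1,w)$. ∎

In both cases of Theorem 1.3 we now have a nonzero solution localized near a timelike line. Apply a Lorentz transformation. The bound on $\psi$ and the relation $A=\mathcal GJ$ are preserved, with a new constant $M$. Continuity in $L^2$ follows from the Dirac equation, since $A$ is bounded.

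We may therefore start again with $z=0$, and choose the measure on the subset $z=0$ of $\Omega$. The flow is then time translation, and Lemma 7.1 still holds.

## 8. Proof of the Liouville theorem, Part II: stationarity

We may write $a=3/2+\delta$ with $0<\delta<1/2$. Put $\vartheta=\min(r,r^{-\delta})$, so that $r^{3/2}|\psi|\lesssim\vartheta$.

For a stationary random field $u$, let $\bar u$ be its conditional expectation on the invariant sets, and let $u^\circ=u-\bar u$. Write
$$\|u\|_s^2=\mathbb E\int_{\mathbb S^2}|u(0,e^s\theta)|^2\,d\theta.$$

By the spectral theorem, $L^2(\Omega)$ is isomorphic to a space $L^2(\Sigma)$ on which $i\partial_t$ is multiplication by a real function $\omega(\sigma)$. Thus $u$ corresponds to a family of functions $u_\sigma(x)$, and $u^\circ$ corresponds to the set $\omega\ne0$. We apply the estimates of Section 6 for each $\sigma$ and then integrate over $\Sigma$.

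By ergodicity, $\bar J=\mathbb EJ$ and $\bar A=(4\pi|x|)^{-1}*\bar J$. The field $\bar{\mathbf J}$ is integrable and divergence free, so it has integral zero. With $Z=Q/4\pi$ it follows that
$$\bar V=Z\zeta/r+V^\sharp,\qquad r|V^\sharp|\lesssim\vartheta. \tag{8.1}$$

### 8.1. Decay of the oscillating field

For almost every $\sigma$, we have $\widehat{J_\sigma}\in H^{3/2+\delta}$ and $A_\sigma=\frac{e^{i\omega|x|}}{4\pi|x|}*J_\sigma$.

Suppose $\omega\ne0$. By Lemma 7.1 and conservation of charge, $\widehat{J_\sigma}(\xi)$ is parallel to $k=(\omega,\xi)$ on the sphere $|\xi|=|\omega|$. So the numerator in
$$\widehat{F_\sigma}=\frac{i\,k\wedge\widehat{J_\sigma}}{|\xi|^2-(\omega+i0)^2}$$
vanishes on that sphere. Hardy's inequality gives $F_\sigma\in L^2(\mathbb R^3)$, as in Agmon [1].

By (2.2), the columns of $[F_\sigma]$ solve (6.1) with $Z=0$ and $|f|\lesssim|J_\sigma|$. Put
$$U_2(s)=r^2\|F^\circ\|_s.$$
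We have $r^3\|J^\circ\|_s\lesssim e^{-2\delta s}$. So Lemma 6.1 with $p=1+c$, together with Lemma 2.1, gives
$$e^{cs}U_2\in L^2(s\ge1)\qquad\text{for }0<c<2\delta. \tag{8.2}$$
In particular $\mathbb E\int|F^\circ|^2dx<\infty$.

### 8.2. Change of gauge

The Lorenz potential need not inherit this decay, so we pass to the radial gauge based at infinity. Let $X=x\cdot\partial_x$ and $\Phi_\varsigma(t,x)=(t,e^\varsigma x)$. Define
$$\tilde A=-\int_0^\infty\Phi_\varsigma^*(\iota_XF^\circ)\,d\varsigma\qquad(x\ne0).$$
By (8.2) the integral converges in mean square, and Cartan's formula gives $d\tilde A=F^\circ$. Moreover,
$$U_3(s):=r\|\tilde A\|_s\lesssim\int_s^\infty U_2. \tag{8.3}$$

Almost surely, $A^\circ-\tilde A$ is a closed form on the simply connected set $\mathbb R\times(\mathbb R^3\setminus\{0\})$. So it equals $d\Theta$ for some $\Theta\in H^1_{\rm loc}$, unique up to a constant.

Replace $\Omega$ by the circle bundle of pairs $(\psi,e^{i\Theta})$, with Haar measure on the fibres. Time translation preserves the resulting probability measure. The static parts of $A$, $F$ and $J$ do not change, since they are time averages. From now on the spectral representation refers to the larger space.

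The spinor $\tilde\psi=e^{-i\Theta}\psi$ is stationary. It has the same modulus and current as $\psi$, and it solves the Dirac equation with potential $\bar A+\tilde A$ for $x\ne0$. With $\tilde V=-\tilde A_\mu\alpha^\mu$, (8.1) gives
$$(i\partial_t-H_0-Z\zeta/r)\tilde\psi^\circ=f,\qquad f=V^\sharp\tilde\psi^\circ+(\tilde V\tilde\psi)^\circ. \tag{8.4}$$

Put $U_1(s)=r^{3/2}\|\tilde\psi^\circ\|_s$. The static part of $\tilde\psi$ obeys the same pointwise bound as $\psi$, and its current is static. Therefore
$$r^{5/2}\|f\|_s\lesssim\vartheta\,(U_1+U_3),\qquad r^3\|J^\circ\|_s\lesssim\vartheta\,U_1. \tag{8.5}$$

### 8.3. The oscillating parts vanish

Apply Lemma 6.1 to (8.4) with $p=c+\frac12$, and to $F^\circ$ with $p=c+1$. For all $c>0$ outside a discrete set, (8.3) and (8.5) give
$$\|e^{cs}U_1\|\lesssim1+\|e^{(c-\delta)s}(U_1+U_3)\|,\qquad\|e^{cs}U_3\|\lesssim\|e^{cs}U_2\|\lesssim1+\|e^{(c-\delta)s}U_1\|.$$
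The norms are in $L^2(s\ge1)$, and the constants depend on $c$. We start from $U_1\lesssim e^{-\delta s}$ and iterate. This shows that $e^{cs}U_i\in L^2(s\ge1)$ for every $c$ and $i=1,2,3$.

Next choose $\phi$ with
$$\phi'=\tau\Big(1+\frac1{1+e^{-\delta s}}\Big),$$
and put $\mu=e^{\phi-\delta|s|/2}$. The functions $e^\phi U_i$ belong to $L^2(\mathbb R)$. At $-\infty$ this uses only the local square integrability of $\psi$ and $F$.

Apply Lemma 6.2 to (8.4) with weight $\phi+s/2$, and to $F^\circ$ with weight $\phi+s$. Since $\vartheta\le e^{-\delta|s|/2}$, (8.5) gives
$$\tau\|\mu U_1\|^2\lesssim\|\mu U_1\|^2+\|\mu U_3\|^2,\qquad\tau\|\mu U_2\|^2\lesssim\|\mu U_1\|^2.$$
Also $\|\mu U_3\|\lesssim\|\mu U_2\|$ by (8.3), because $(\log\mu)'\ge1$. These constants do not depend on $\tau$. Taking $\tau$ large, we conclude that $U_1=U_2=U_3=0$.

Hence $J^\circ=0$, so $A^\circ=0$ and $\Theta$ is constant. It follows that $\psi$ is almost surely independent of time.

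### 8.4. There are no static solutions

We now have $\psi\in H^1$ with $\|\psi\|_{L^2}^2=Q$ and
$$(H_0+V)\psi=0,\qquad A=(4\pi|x|)^{-1}*J.$$
The function $\psi(\ell x)$ solves the same equation with potential $\ell V(\ell x)$. Since $H_0$ is symmetric,
$$\big\langle(\ell V(\ell\,\cdot)-V)\,\psi(\ell\,\cdot),\psi\big\rangle_{L^2}=0.$$
The function $x\cdot\partial_xA$ is bounded and continuous. Dividing by $\ell-1$ and letting $\ell\to1$ gives
$$\int(A_\mu+x\cdot\partial_xA_\mu)J^\mu\,dx=0.$$
Symmetrizing the Newtonian kernel shows that the second term contributes $-\frac12\int A_\mu J^\mu$. Therefore
$$\iint\frac{\rho(x)\rho(y)-\mathbf J(x)\cdot\mathbf J(y)}{|x-y|}\,dx\,dy=0.$$
The numerator is nonnegative because $|\mathbf J|\le\rho$, so it vanishes almost everywhere. Integrating it gives $Q^2=|\int\mathbf J\,dx|^2$. But $\mathbf J$ is integrable and divergence free, so $Q=0$.

This contradiction proves Theorem 1.3, and completes the proof of Theorem 1.1. ∎

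## References

1. S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa 2 (1975).
2. S. Alexakis and V. Schlue, *Non-existence of time-periodic vacuum spacetimes*, J. Differential Geom. 108 (2018).
3. I. Balitsky and V. Braun, *Evolution equations for QCD string operators*, Nuclear Phys. B 311 (1989).
4. N. Bournaveas, *Local existence for the Maxwell–Dirac equations in three space dimensions*, Comm. Partial Differential Equations 21 (1996).
5. P. D'Ancona, D. Foschi and S. Selberg, *Null structure and almost optimal local well-posedness of the Maxwell–Dirac system*, Amer. J. Math. 132 (2010).
6. P. D'Ancona and S. Selberg, *Global well-posedness of the Maxwell–Dirac system in two space dimensions*, J. Funct. Anal. 260 (2011).
7. D. Eardley and V. Moncrief, *The global existence of Yang–Mills–Higgs fields in 4-dimensional Minkowski space, II*, Comm. Math. Phys. 83 (1982).
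8. M. Esteban, V. Georgiev and É. Séré, *Stationary solutions of the Maxwell–Dirac and the Klein–Gordon–Dirac equations*, Calc. Var. 4 (1996).
9. M. Flato, J. Simon and E. Taflin, *Asymptotic completeness, global existence and the infrared problem for the Maxwell–Dirac equations*, Mem. Amer. Math. Soc. 127 (1997).
10. J. Fröhlich and E. Lenzmann, *Blowup for nonlinear wave equations describing boson stars*, Comm. Pure Appl. Math. 60 (2007).
11. C. Gavrus and S.-J. Oh, *Global well-posedness of high dimensional Maxwell–Dirac for small critical data*, Mem. Amer. Math. Soc. 264 (2020).
12. V. Georgiev, *Small amplitude solutions of the Maxwell–Dirac equations*, Indiana Univ. Math. J. 40 (1991).
13. S. Herr, M. Ifrim and M. Spitz, *Modified scattering for the three dimensional Maxwell–Dirac system*, Ann. PDE 12 (2026).
14. T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959).
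15. C. Kenig and F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006).
16. S. Klainerman and I. Rodnianski, *A Kirchoff–Sobolev parametrix for the wave equation and applications*, J. Hyperbolic Differ. Equ. 4 (2007).
17. H. Koch and D. Tataru, *Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients*, Comm. Pure Appl. Math. 54 (2001).
18. J. Krieger, W. Schlag and D. Tataru, *Renormalization and blow up for charge one equivariant critical wave maps*, Invent. Math. 171 (2008).
19. M. Lemou, F. Méhats and P. Raphaël, *Stable self-similar blow up dynamics for the three dimensional relativistic gravitational Vlasov–Poisson system*, J. Amer. Math. Soc. 21 (2008).
20. M. Loss and H.-T. Yau, *Stability of Coulomb systems with magnetic fields, III*, Comm. Math. Phys. 104 (1986).
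21. N. Masmoudi and K. Nakanishi, *Uniqueness of finite energy solutions for Maxwell–Dirac and Maxwell–Klein–Gordon equations*, Comm. Math. Phys. 243 (2003).
22. C. Radford, *The stationary Maxwell–Dirac equations*, J. Phys. A 36 (2003).
23. P. Raphaël and I. Rodnianski, *Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang–Mills problems*, Publ. Math. IHÉS 115 (2012).
24. M. Struwe, *Equivariant wave maps in two space dimensions*, Comm. Pure Appl. Math. 56 (2003).
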